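\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Jrel}{J_{\mathrm{rel}}}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{\LARGE\bf Minimal Actuation and Complexity\\ of Freeway Network Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Freeway Network Control (FNC) problem for the Cell Transmission Model when only some cells carry a ramp meter or a variable speed limit. It is known that, when the cost is the total traffic volume, the convex relaxation of this problem is tight if all flows into merge junctions are controlled. We show that this condition marks an exact boundary. For every network with constant turning ratios, in continuous as well as in discrete time, the relaxation is tight for all data if and only if every cell entering a junction with two or more incoming cells is actuated. For every fixed network with metered sources, the same condition separates the tractable cases of the discrete-time problem from the hard ones: the problem reduces to a linear program if the condition holds, and it is NP-hard otherwise. Finally, when ramp metering is the only control, it is NP-hard to approximate the optimal cost over a horizon $T$ within a factor $cT$, for an absolute constant $c>0$. This is optimal up to the value of $c$, since every control is within a factor $T+1$ of the optimum.
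\end{abstract}

\section{Introduction}

The Cell Transmission Model (CTM) \cite{Daganzo94,Daganzo95} is a standard basis for the optimal control of freeway traffic. Its flow equations make the resulting optimization problems non-convex. Following \cite{Ziliaskopoulos}, one usually replaces them by demand and supply inequalities and solves the convex program so obtained. A solution of this relaxation may hold vehicles back in any cell, whereas a real network can do so only where there is a ramp meter or a variable speed limit. Conditions under which the relaxed optimum can nevertheless be attained were found for freeway corridors in \cite{Gomes,Muralidharan}.

Como, Lovisari, and Savla \cite{CLS} treated arbitrary networks. They proved that the relaxation of the Freeway Network Control (FNC) problem, in which the turning ratios are given, is tight when every cell is actuated \cite[Proposition 1]{CLS}. They also proved that, for the total traffic volume cost, control is needed only upstream of merges, provided that demands are linear and supplies are affine with one common slope \cite[Proposition 2]{CLS}. Schmitt and Lygeros \cite{SL} removed this restriction on the fundamental diagrams, in discrete time and for networks in which no junction both merges and diverges. They also allow mainline flows to be left uncontrolled at merges where certain congested states are excluded by assumption. To our knowledge theirs is the strongest result on partial actuation. Robust and multi-commodity versions of the relaxation are studied in \cite{SLrobust} and \cite{Sipione}, respectively.

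All these conditions are sufficient ones, and in practice the mainline is often not controlled at merges. Two questions therefore remain: (a) whether some network admits a smaller set of actuators, and in particular whether ramp metering is enough, as asked in \cite{SL}; and (b) whether, when the relaxation is not tight, some other efficient method finds optimal or nearly optimal controls. Examples in \cite{SLrobust} show that uncontrolled merges destroy the monotonicity used in the known proofs, but this settles neither question.

We answer both. For (a), we show that every network has a unique minimal set of actuators that makes the relaxation tight for all data, namely the set of cells that share their downstream junction with another cell. For (b), we show that if all sources are metered and a single cell of this set is not actuated, then the discrete-time problem is NP-hard on that very network. We also show that, with ramp metering alone, the best approximation ratio achievable in polynomial time has the order of the time horizon unless $\mathrm{P}=\mathrm{NP}$. This is the same order that is guaranteed by applying no control at all. The latter result holds under the hypotheses of \cite[Proposition 2]{CLS}.

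The new contributions are thus the necessity of the condition and the complexity results. Our sufficiency result extends that of \cite{SL} to continuous time, mixed junctions, and time-varying turning ratios at actuated cells. Its central idea, a comparison of cumulative flows, is taken from \cite{SL,SLmono}. The closest hardness result that we know of is due to Erera, Daganzo, and Lovell \cite{Erera}. It concerns access control of multi-commodity flows with prescribed paths and first-in-first-out (FIFO) constraints. Here there is a single commodity with constant turning ratios, and the problem becomes convex once the merges are actuated. Encoding \textsc{Subset Sum} by the maximization of a separable convex function, as we do in one of the proofs, is a classical device \cite{Sahni}.

The paper is organized as follows. Section \ref{sec:model} introduces the model and the FNC problem with partial actuation. Section \ref{sec:tight} characterizes tightness of the relaxation (Propositions \ref{prop:suff} and \ref{prop:nec}). Section \ref{sec:complexity} contains the complexity dichotomy (Proposition \ref{prop:dich}) and the approximation threshold (Proposition \ref{prop:apx}). Section \ref{sec:conclusion} concludes, and all proofs are collected in the Appendix.

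\section{Traffic Dynamics and Control with Partial Actuation}
\label{sec:model}

We use the model of \cite{CLS}. The network is a directed multi-graph whose links $i\in\E$ are the cells. Cell $i$ goes from node $\sigma_i$ to node $\tau_i\ne\sigma_i$. One node $w$ stands for the outside, and the other nodes are junctions. Cells with $\sigma_i=w$ are sources and form the set $\R$. Cells with $\tau_i=w$ are sinks. We say that $i$ \emph{feeds} $j$ if $\tau_i=\sigma_j\neq w$. A path is a sequence of cells each of which feeds the next, and we assume that every cell lies on a path from a source to a sink. The \emph{inputs} of a junction $v$ are the cells with $\tau_i=v$. The set of \emph{merging cells} is
\[
\M=\{i\in\E:\ \tau_i\ne w,\ \text{and }\tau_h=\tau_i\text{ for some }h\ne i\}.
\]
The turning ratio $R_{ij}(t)$ is bounded away from zero if $i$ feeds $j$ and vanishes otherwise, and $\sum_jR_{ij}=1$ unless $i$ is a sink.

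Let $x_i$ be the traffic volume in cell $i$, let $z_i$ be its outflow, and let $\lambda_i(t)\ge0$ be its exogenous inflow, which is zero for $i\notin\R$. Conservation of mass gives
\begin{equation}\label{eq:mass}
\dot x_i=\lambda_i+\sum_{h}R_{hi}z_h-z_i,\qquad x_i(0)=x_i^0.
\end{equation}
We treat continuous and discrete time together. In discrete time $\dot x_i$ means $x_i(t+1)-x_i(t)$, for the steps $t=0,\dots,T-1$. In continuous time all functions of time are bounded and measurable. The cumulative outflow $Z_i(t)$ is $\int_0^tz_i$ or $\sum_{s<t}z_i(s)$, respectively.

Each cell has a capacity $C_i(t)\ge0$ and a nondecreasing demand function $d_i$ with $d_i(0)=0$. Each non-source cell has a nonincreasing supply function $s_i$, which is positive below a jam volume $x_i^{\rm jam}\ge x^0_i$ and zero from there on. Sources have infinite supply. Demands and finite supplies are $1$-Lipschitz. In continuous time this fixes the time unit, and in discrete time it is the usual stability condition. Given a control $\alpha_i(t)\in[0,1]$, the controlled demand is
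\[
\ov d_i=\min\{d_i(x_i),\alpha_iC_i\},\quad i\in\R,\qquad
\ov d_i=\min\{\alpha_id_i(x_i),C_i\},\quad i\notin\R,
\]
which model a ramp meter and a variable speed limit, respectively. The outflows obey the FIFO rule with proportional merging:
\begin{equation}\label{eq:rule}
z_i=\gamma_i\ov d_i,\qquad
\gamma_i=\max\Big\{\gamma\in[0,1]:\ \gamma\sum_hR_{hj}\ov d_h\le s_j(x_j)\ \text{ for all $j$ fed by }i\Big\}.
\end{equation}

We fix a set $\U\subseteq\E$ of \emph{actuated} cells and call a control \emph{admissible} if $\alpha_i\equiv1$ for all $i\notin\U$. For a running cost $\psi$, the cost of a trajectory is $\int_0^T\psi(x,z)\,\de t$, or $\sum_{t=0}^T\psi(x(t),z(t))$ with $z(T)=0$. We write $J(\alpha)$ for the cost of the solution of \eqref{eq:mass}--\eqref{eq:rule}. The FNC problem with actuated set $\U$ is to find
\[
J_\U=\inf\{J(\alpha):\ \alpha\text{ admissible}\}.
\]
A \emph{relaxed trajectory} is a pair $(x,z)$ satisfying \eqref{eq:mass} and
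\begin{equation}\label{eq:relax}
0\le z_i\le\min\{d_i(x_i),C_i\},\qquad \sum_hR_{hi}z_h\le s_i(x_i),\qquad i\in\E.
\end{equation}
Let $\Jrel$ be the infimum of the cost over relaxed trajectories. Computing $\Jrel$ is a convex problem if $\psi$ is convex and the demands and supplies are concave up to the jam volume. Since \eqref{eq:rule} implies \eqref{eq:relax}, we always have $\Jrel\le J_\U$. The relaxation is \emph{tight} if equality holds. Except in Proposition \ref{prop:suff} and the discussion following it, the turning ratios are constant and the cost is the total traffic volume
\begin{equation}\label{eq:ttt}
\psi(x,z)=\sum_ix_i.
\end{equation}

\section{Tightness of the Convex Relaxation}
\label{sec:tight}

We begin with sufficiency. Let $\N=\E\setminus\U$, and let $b_i=\sum_jR_{ij}e_j-e_i$, where the $e_j$ are the coordinate vectors. Thus $b_i$ is the change of state caused by letting one unit of traffic out of cell $i$.

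\begin{proposition}\label{prop:suff}
Suppose that $\U\supseteq\M$ and that the turning ratios $R_{ij}$ are constant in time for $i\in\N$. Then for every relaxed trajectory $(x^*,z^*)$ there is an admissible control whose trajectory $(x,z)$ satisfies, at all times,
\[
z_i=z_i^*,\quad i\in\U,\qquad\qquad Z_i\ge Z_i^*,\quad i\in\N.
\]
Consequently, the relaxation is tight for every cost $\psi(x,z)=\varphi(x,z_\U)-\sum_{i\in\N}\ell_iz_i$, where $z_\U=(z_i)_{i\in\U}$, the $\ell_i$ are nonnegative, and
\[
\varphi\Big(x+\sum_{i\in\N}\theta_ib_i,\,z_\U\Big)\le\varphi(x,z_\U)\qquad\text{whenever all }\theta_i\ge0.
\]
\end{proposition}

The proof is in Appendix \ref{app:suff} and does not use concavity. The admitted costs include total traffic volume, total travel distance, total delay, and their nonnegative combinations. For $\U=\E$ there is no condition on the cost or on the routing, and one recovers \cite[Proposition 1(ii)]{CLS}.

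To see why a merging cell needs control, consider in discrete time two sources $m$ and $r$ merging into a cell whose supply equals $1$. Each source holds one unit of traffic and has demand $d(x)=x$, and the capacities are $C_m=1$ and $C_r=1/2$. If $m$ is actuated, each source can send $1/2$ per step, and both are empty after two steps. If $m$ is not actuated, then $r$ sends at most $1/3$ in the first step, however it is metered, and it is not empty after the second. The next result shows that this obstruction is present at every merging cell of every network, wherever the other actuators are placed.

\begin{proposition}\label{prop:nec}
Fix a network, constant turning ratios, and a set $\U$, and let the cost be \eqref{eq:ttt}. In continuous as well as in discrete time, the following are equivalent:
\begin{enumerate}
\item[(i)] $\U\supseteq\M$;
\item[(ii)] $J_\U=\Jrel$ for all demands, supplies, capacities, inflows, initial volumes, and horizons;
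\item[(iii)] $J_\U=\Jrel$ whenever the inflows are zero, the capacities are constant, $d_i(x)=x$, and the supplies are concave and piecewise affine.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:nec}. It shows that, if (i) fails, there are instances with $J_\U-\Jrel\ge T-O(1)$ as $T\to\infty$.

\begin{remark}
Proposition \ref{prop:nec} implies that metering the sources suffices for all data exactly when every merging cell is a source. The informal conclusion in \cite{CLS} that ramp metering is sufficient must therefore be read, like the formal statement there, as including control of all flows into merges. Likewise, the restrictions on the data under which \cite{SL} leaves some merging flows uncontrolled cannot simply be dropped.
\end{remark}

\section{Complexity of the FNC Problem}
\label{sec:complexity}

A gap between $J_\U$ and $\Jrel$ does not by itself exclude a better convex formulation. In this section we show that, unless $\mathrm{P}=\mathrm{NP}$, no formulation solvable in polynomial time exists. All data are rational. In the next result, an instance consists of concave piecewise affine demands and supplies, initial volumes, and the list of capacities and inflows at each step. The network is not part of the input.

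\begin{proposition}\label{prop:dich}
Fix a network, constant turning ratios, and a set $\U\supseteq\R$. Consider the discrete-time FNC problem with cost \eqref{eq:ttt}.
\begin{enumerate}
\item[(i)] If $\U\supseteq\M$, then an optimal control can be computed in polynomial time.
\item[(ii)] If $\U\not\supseteq\M$, then it is NP-hard to decide whether $J_\U$ is at most a given number.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:dich}. Some assumption such as $\U\supseteq\R$ is needed, since there is nothing to optimize when $\U=\emptyset$. The proof also applies to the three-cell network in which an unmetered mainline and a metered on-ramp merge into a sink. Hence the optimal metering of a single on-ramp is already NP-hard.

Proposition \ref{prop:dich} concerns exact optimization, and its proof uses large denominators and time-varying capacities. When the network is part of the input, neither is needed, and the approximability of the problem can be determined up to a constant factor.

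\begin{proposition}\label{prop:apx}
Let the cost be \eqref{eq:ttt}. On every instance, every control satisfies $J(\alpha)\le(T+1)\Jrel$.

Conversely, consider acyclic networks with only ordinary, merge, and diverge junctions, with $\U=\R$, no exogenous inflows, $d_i(x)=x$, and $s_i(x)=x_i^{\rm jam}-x$, in either of the following settings:
\begin{enumerate}
\item[(i)] continuous or discrete time, with piecewise constant capacities;
\item[(ii)] discrete time, with constant positive capacities.
\end{enumerate}
There is an absolute constant $c>0$ such that, for every integer $T\ge1/c$, it is NP-hard to approximate $J_\U$ within a factor $cT$, and there are instances with $J_\U\ge cT\Jrel$.
\end{proposition}

The proof is in Appendix \ref{app:apx}. All numerators and denominators in the instances it constructs are polynomially bounded. On the same instances, actuating the merging cells makes the relaxation tight by Proposition \ref{prop:suff}.

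\begin{remark}
Propositions \ref{prop:suff} and \ref{prop:apx}(i) do not depend on proportional merging. Their proofs use \eqref{eq:rule} at a junction only when at most one input has positive demand, or when all demands fit into the supplies. They therefore also hold for the priority rule of \cite{Daganzo95}.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Actuating the merging cells is necessary and sufficient for the relaxation of the FNC problem to be tight for all data. On networks with metered sources, and unless $\mathrm{P}=\mathrm{NP}$, it is also necessary and sufficient for the discrete-time problem to be solvable in polynomial time. With ramp metering alone, both the worst-case relaxation gap and the best achievable approximation ratio are of order $T$.

These are worst-case statements, and some questions remain. The dichotomy for fixed networks is proved only in discrete time and for proportional merging. The networks used for Proposition \ref{prop:apx} are not corridors and have some very small turning ratios, so better approximations may exist for a single freeway with on- and off-ramps.

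\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:suff}}
\label{app:suff}

Extend $d_i$ and $s_i$ to negative arguments by their values at $0$. Let $(x,z)$ be the solution of \eqref{eq:mass} with $z_i=z_i^*$ for $i\in\U$ and
\begin{equation}\label{eq:greedy}
z_i=\min\Big\{C_i,\ d_i(x_i),\ \min_{j\text{ fed by }i}\frac{s_j(x_j)}{R_{ij}}\Big\},\qquad i\in\N.
\end{equation}
It exists and is unique because the right-hand side is Lipschitz in $x$. Put $\Delta_i=Z_i-Z_i^*$, so that $\Delta_i=0$ for $i\in\U$. Since the turning ratios of the cells in $\N$ are constant,
\begin{equation}\label{eq:diff}
x-x^*=\sum_{h\in\N}\Delta_hb_h.
\end{equation}
A cell $i\in\N$ is either a sink or the only input of its junction. Hence, for every $j$ fed by $i$,
\begin{equation}\label{eq:local}
x_i-x_i^*=\sum_{h\in\N}R_{hi}\Delta_h-\Delta_i,\qquad x_j-x_j^*=R_{ij}\Delta_i-\Delta_j.
\end{equation}
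Moreover, by \eqref{eq:relax}, $z_i^*$ is at most the right-hand side of \eqref{eq:greedy} evaluated at $x^*$.

We claim that $\Delta\ge0$. In discrete time, suppose that $\Delta(t)\ge0$ and let $i\in\N$. Then \eqref{eq:local} gives $x_i\ge x_i^*-\Delta_i$ and $x_j\le x_j^*+R_{ij}\Delta_i$. Demands and supplies are monotone and $1$-Lipschitz, so $z_i\ge z_i^*-\Delta_i$, that is, $\Delta_i(t+1)\ge0$.

In continuous time, let $D=\max_i(-\Delta_i)^+$. When $\Delta_i<0$, \eqref{eq:local} gives $x_i\ge x_i^*-|\E|D$ and $x_j\le x_j^*+D$. Hence $\dot\Delta_i\ge-KD$ at almost all such times, for a constant $K$. It follows that $D(t)\le K\int_0^tD$, and $D\equiv0$ by Gronwall's inequality.

It remains to realize $(x,z)$ by an admissible control. For $i\in\U$, \eqref{eq:diff} and $\Delta\ge0$ give $x_i\ge x_i^*$, so that $z_i^*\le\min\{d_i(x_i),C_i\}$. As in \cite{CLS}, set $\alpha_i=z_i^*/C_i$ on actuated sources and $\alpha_i=z_i^*/d_i(x_i)$ on the other actuated cells, with $0/0=1$. Then $\ov d_i=z_i^*$ for all $i\in\U$.

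If all inputs of a junction are actuated, then every cell $j$ leaving it has $x_j=x_j^*-\Delta_j\le x_j^*$. Therefore $\sum_hR_{hj}\ov d_h\le s_j(x_j^*)\le s_j(x_j)$, and \eqref{eq:rule} returns $z_i=z_i^*$ for these inputs, as it does for actuated sinks. Every other junction has a single input $i\in\N$. For such a cell, and for a sink in $\N$, \eqref{eq:rule} with $\alpha_i=1$ coincides with \eqref{eq:greedy}. Thus $(x,z)$ is the trajectory of $\alpha$.

Finally, \eqref{eq:diff} gives $\varphi(x,z_\U)\le\varphi(x^*,z^*_\U)$ at all times, and the remaining part of the cost changes by $-\sum_{i\in\N}\ell_i\Delta_i(T)\le0$. Hence $J(\alpha)$ is at most the cost of $(x^*,z^*)$. \hfill$\square$

\subsection{Conventions for the constructions}
\label{app:conv}

All instances below have $d_i(x)=x$. A cell is \emph{closed} at a given time if its capacity is zero. It is \emph{open} if its capacity exceeds the total volume of traffic in the instance. Unless otherwise specified, non-source cells have \emph{ample} supply, meaning that $s_i(x)=x_i^{\rm jam}-x$ with $x_i^{\rm jam}$ more than twice that volume. An ample supply never restricts a flow. Initial volumes and inflows that are not specified are zero.

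In Appendices \ref{app:nec} and \ref{app:dich}, $v$ is a junction with two distinct inputs $m\notin\U$ and $r$. We fix a shortest path $P=(p_1,\dots,p_L)$ that leaves $v$ and ends with a sink, and we write $j=p_1$. The nodes $\tau_{p_l}$ are distinct and different from $v$. Consequently:
\begin{itemize}
\item $m$ and $r$ are not on $P$, and $j$ is the only cell of $P$ that they feed;
\item no cell of $P$ feeds $j$, and $p_{l-1}$ is the only cell of $P$ that feeds $p_l$;
\item at most one cell of $P$ feeds $m$.
\end{itemize}
Put $\pi_l=R_{p_1p_2}\cdots R_{p_{l-1}p_l}$, with $\pi_1=1$, and $\pi=\pi_L>0$. If some $p_l$ feeds $m$, put $\rho=\pi_lR_{p_lm}R_{mj}$. Otherwise put $\rho=0$. Since $R_{p_lm}+R_{p_lp_{l+1}}\le1$, we have
\begin{equation}\label{eq:rho}
\rho\le1-\pi.
\end{equation}
Volumes, demands, capacities, and flows of $i\in\{m,r\}$ will always be given after multiplication by $R_{ij}$. In these units, if $m$ and $r$ have controlled demands $D$ and $u$, the other inputs of $v$ are closed, and the other cells leaving $v$ have ample supply, then the outflows of $m$ and $r$ are $\gamma D$ and $\gamma u$, where $\gamma=\min\{1,s_j/(D+u)\}$. Their sum is the inflow to $j$. We denote the cumulative inflow to $j$ by $Y$.

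\subsection{Proof of Proposition \ref{prop:nec}}
\label{app:nec}

Proposition \ref{prop:suff} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails, and choose $v$, $m$, $r$ as above. Let $\varepsilon=\pi/2$ and let $\Theta$ be a large integer. The cells of $P$ are always open. The cells $m$ and $r$ have capacities $1$ and $\varepsilon$ and initial volumes $\Theta$ and $T+1$, respectively. All other cells are closed, and $s_j(x)=\min\{1,2-x\}$. The total volume at time $t$ is a constant minus $Z_{p_L}(t)$.

Consider any admissible control. For $t\le\Theta-1$, cell $m$ holds at least one unit and has demand $1$, so the outflow of $r$ is at most $\varepsilon/(1+\varepsilon)$. For $t\ge\Theta$, the cumulative outflow of $r$ is therefore at most $\varepsilon t-g$, where
\[
g=(\Theta-1)\varepsilon^2/(1+\varepsilon).
\]
By conservation $Z_{p_l}\le\pi_lY$, so the cumulative outflow of $m$ is at most $\Theta+\rho Y$. Adding the two bounds gives
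\begin{equation}\label{eq:upper}
Z_{p_L}(t)\le\pi Y(t)\le\frac{\pi(\Theta+\varepsilon t-g)}{1-\rho},\qquad t\ge\Theta.
\end{equation}

Now define a relaxed trajectory in which $r$ has outflow $\varepsilon$, the outflow of $m$ is the minimum of its volume and $1-\varepsilon$, and $z_{p_l}=x_{p_l}$ for all $l$. The inflow to $j$ is at most $1$, so $x_{p_l}\le\pi_l\le1$ at all times. In particular $s_j=1$, and \eqref{eq:relax} holds.

The inflow to $m$ is at most $\rho\le1-2\varepsilon$. Hence the volume of $m$ decreases at rate at least $\varepsilon$ while it exceeds $1-\varepsilon$, and it never exceeds this value afterwards. It is thus at most $1$ for $t\ge t_0:=\lceil\Theta/\varepsilon\rceil$. Since $Z_{p_l}\ge\pi_lY-l$, we obtain $Y\ge\Theta+\rho Y-L-1+\varepsilon t$ for $t\ge t_0$, and so
\begin{equation}\label{eq:lower}
Z_{p_L}(t)\ge\frac{\pi(\Theta+\varepsilon t-L-1)}{1-\rho}-L,\qquad t\ge t_0.
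\end{equation}

Choose $\Theta$, independently of $T$, so that the right-hand side of \eqref{eq:lower} exceeds that of \eqref{eq:upper} by at least $1$. Before time $t_0$, every trajectory has $Z_{p_L}\le t_0$. Therefore $J_\U-\Jrel\ge T-t_0-t_0^2$, which is positive for large $T$. Hence (iii) fails. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:dich}}
\label{app:dich}

(i) The relaxation is a linear program of polynomial size. The construction in Appendix \ref{app:suff} turns its solution into an optimal control. Each step of that construction evaluates minima of given affine functions, so the bit length of the iterates stays polynomial.

\medskip\noindent
(ii) We reduce from \textsc{Subset Sum} \cite{GJ}: given positive numbers $w_1,\dots,w_n$ and $W$, decide whether some of the $w_k$ add up to $W$. After rescaling, $w_k\le1/4$ for all $k$. The infimum $J_\U$ is attained, by compactness.

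Let $v$ be a junction with at least two inputs, not all actuated. Call an input \emph{fresh} if it is the last cell of a path that starts with a source and contains no other input of $v$. At least one input is fresh. We distinguish two cases.
\begin{itemize}
\item \emph{Case A: some unactuated input $m$ is fresh.} Let $r$ be any other input.
\item \emph{Case B: no unactuated input is fresh.} Let $m$ be an unactuated input and let $r$ be a fresh one, so that $r\in\U$.
\end{itemize}
Let $Q=(q_1,\dots,q_N)$ be a shortest path witnessing the freshness of $q_N=m$ in Case A, and of $q_N=r$ in Case B. The nodes $\tau_{q_i}$ are distinct, so $q_{i-1}$ is the only cell of $Q$ that feeds $q_i$. Neither $m$ nor $r$ feeds a cell of $Q$. The paths $P$ and $Q$ may intersect. In what follows, cells are closed except when stated otherwise.

\medskip\noindent
\emph{Sweeps.} A \emph{sweep} consists of opening $p_1,\dots,p_L$ in turn, for one step each. Traffic will leave the network only at the last step of a sweep. Apart from sweeps, the cells $q_1,\dots,q_{N-1}$ will have positive capacity only before the first sweep.

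Until the first sweep, $q_i$ receives traffic only from $q_{i-1}$. So for $i<N$ and $q_i\notin P$ we have $Z_{q_i}\le\ov Z_i$ at all times, where $\ov Z_i$ is the volume loaded on $q_1$ multiplied by $R_{q_1q_2}\cdots R_{q_{i-1}q_i}$. By conservation, $Z_{p_1}\le Y$ and
\begin{equation}\label{eq:chain}
Z_{p_l}\le R_{p_{l-1}p_l}Z_{p_{l-1}}+\sum_{i<N,\ q_i\notin P}R_{q_ip_l}\ov Z_i,\qquad l\ge2.
\end{equation}
Hence, at the end of each sweep,
\begin{equation}\label{eq:sweep}
Z_{p_L}\le\pi Y+\kappa,
\end{equation}
where the constant $\kappa$ does not depend on the control and is computable in polynomial time. Equality holds if $q_1,\dots,q_{N-1}$ have passed on the whole load before the first sweep and $\alpha=1$ during the sweeps.

\medskip\noindent
\emph{Case A.} Here $N\ge2$, because sources are actuated. The initial volume of $q_1$ is chosen so that $m$ would receive exactly $W$ if all of it were passed along $Q$. Cell $r$ has initial volume $2n$, and $s_j(x)=\min\{1,2n+1-x\}$. There are $n$ rounds, followed by one sweep which ends the horizon. Round $k$ has three parts.
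\begin{enumerate}
\item The cells $q_1,\dots,q_{N-1}$ are opened in turn for one step each, except that the capacity of $q_{N-1}$ is set so that $m$ can receive at most $w_k$.
\item For one step, $m$ is open and $r$ has capacity $2-w_k$.
\item For one step, only $m$ is open.
\end{enumerate}
The supply of $j$ equals $1$ whenever $m$ or $r$ can send traffic, and $r$ always holds at least $2$ at the start of a round.

Let $u_k\in[0,w_k]$ be the volume that $m$ receives in round $k$, so that $\sum_ku_k\le W$. As $m$ is not actuated, its demand in part 2 is $u_k$, and it is empty after part 3. The outflow of $r$ in part 2 is at most
\[
\frac{2-w_k}{2-w_k+u_k}=1-\frac{u_k}{2-w_k+u_k}\le1-\frac{u_k}{2}.
\]
The first bound is attained for $\alpha_r=1$, and the last inequality is an equality exactly when $u_k\in\{0,w_k\}$. It follows that $Y\le n+W/2$, and that equality forces the nonzero $u_k$ to form a solution of \textsc{Subset Sum}.

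Conversely, given a solution, meter $q_1$ so that $u_k=w_k$ for the selected indices and $u_k=0$ for the others, and set all other controls to $1$. Then $Y=n+W/2$, and \eqref{eq:sweep} is an equality. The cost is a known constant minus $Z_{p_L}(T)$. So $J_\U$ is at most that constant minus $\pi(n+W/2)+\kappa$ if and only if a solution exists.

\medskip\noindent
\emph{Case B.} Let $\Theta=\lceil(n+2)/\pi\rceil$ and $s_j(x)=\min\{1,\Theta-x\}$. The initial volumes of $m$ and $r$ are $n+1$ and $W+1/3$. The horizon consists of five stages.
\begin{enumerate}
\item For $k=1,\dots,n$, there is one step in which $m$ has capacity $D_k=1-w_k/2$ and $r$ has capacity $w_kD_k/(1-w_k)\le1/3$. In one further step their capacities are $1$ and $1/3$.
\item An exogenous inflow is loaded on $q_1$, and $q_1,\dots,q_{N-1}$ are opened in turn, so that $r$ receives $\Theta$ if nothing is held back. Then $r$ is open for $\Theta$ steps.
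\item A sweep.
\item Cell $m$ is open for $\Theta$ steps.
\item A sweep.
\end{enumerate}

In stage 1 the supply of $j$ is $1$, and the demand of $m$ equals its capacity. Let $a_k$ and $f_k$ be the outflows of $m$ and $r$ at the $k$th step. For $k\le n$, the capacity of $r$ was chosen so that $f_k\le w_k$, with equality when the demand of $r$ equals that capacity. Moreover,
\[
a_k=\min\{D_k,1-f_k\}=D_k-(f_k-w_k/2)^+\ge D_k-f_k/2,
\]
with equality exactly when $f_k\in\{0,w_k\}$.

Before the last step of stage 1, cell $r$ holds $y=W+1/3-\sum_{k\le n}f_k$. Hence $a_{n+1}\ge1-g(y)$, where $g(y)=y'/(1+y')$ and $y'=\min\{y,1/3\}$. The function $g(y)-y/2$ is strictly increasing on $[0,1/3]$ and strictly decreasing afterwards, with maximum $1/12$. Summing, we get
\begin{equation}\label{eq:astar}
a:=\sum_{k=1}^{n+1}a_k\ \ge\ a^*:=\sum_{k=1}^nD_k+\frac34-\frac W2.
\end{equation}
Equality forces $f_k\in\{0,w_k\}$ for all $k\le n$ and $y=1/3$, which gives a solution of \textsc{Subset Sum}. Conversely, given a solution, set $\alpha_r=1$ at the selected steps and at the last one, and $\alpha_r=0$ at the others. Then $r$ holds at least $1/3$ before each step, and $a=a^*$.

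We now show that the cost rewards a small value of $a$. Let $Y_1$ and $Y_2$ be the values of $Y$ after stages 2 and 4. As $j$ is closed until stage 3, we have $Y_1\le\Theta$.

Since $m$ is not fresh, none of $q_1,\dots,q_{N-1}$ feeds $m$. For the same reason, if $p_l$ feeds $m$, then none of them feeds any of $p_1,\dots,p_l$. So $m$ receives nothing before stage 3 and, by \eqref{eq:chain}, at most $\rho Y_1$ during stage 3. Therefore
\begin{equation}\label{eq:Y2}
Y_1\le\Theta,\qquad Y_2\le\Theta+(n+1-a+\rho\Theta).
\end{equation}
If $\alpha=1$ after stage 1, then both bounds are attained. Indeed, $r$ fills $j$ in stage 2 and the sweep empties it. In stage 4 all the content of $m$ then passes into $j$, because $n+1+\rho\Theta\le\Theta$ by \eqref{eq:rho}. In this situation \eqref{eq:sweep} is an equality after both sweeps.

The cost is a known constant minus a positive combination, with known coefficients, of the values of $Z_{p_L}$ after the two sweeps. Substituting \eqref{eq:sweep} and \eqref{eq:Y2} with $a=a^*$ gives a lower bound on $J_\U$ that is computable in polynomial time. By the above, this bound is attained if and only if \textsc{Subset Sum} has a solution.

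In both cases the horizon is $O(n)$, since the network is fixed, and the data have polynomial size. This proves (ii). For the three-cell network with an unmetered mainline source $m$ and a metered source $r$, the construction of Case B applies unchanged, with $Q=(r)$ and $\rho=0$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:apx}}
\label{app:apx}

\emph{The upper bound.} Let $X=\sum_ix_i$ and $\ov\lambda=\sum_i\lambda_i$. Along any relaxed trajectory, the flow leaving the network lies between $0$ and $X$. In discrete time this gives $X(t+1)\ge\ov\lambda(t)$. So every cost lies between $X(0)+\sum_t\ov\lambda(t)$ and $T+1$ times that number. In continuous time,
\[
e^{-t}X(0)+\int_0^te^{s-t}\,\ov\lambda(s)\,\de s\le X(t)\le X(0)+\int_0^t\ov\lambda(s)\,\de s.
\]
The claim follows by integrating over $[0,T]$ and using $u/(1-e^{-u})\le u+1$ for $u>0$.

\medskip\noindent
\emph{The hard problem.} We use the gap form of the inapproximability of vertex cover in cubic graphs \cite{AK,CC}. There is a rational $\eta\in(0,1/2]$ for which the following is NP-hard: given a $3$-regular graph $H$ with $n$ vertices and an integer $0\le K\le n$, distinguish the case in which $H$ has a vertex cover of size at most $K$ from the case in which every vertex cover has size at least $K+\eta n$. Note that $n\ge4$ and that $H$ has $3n/2$ edges. Put $B=16(T+1)$.

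\medskip\noindent
\emph{The network.} A \emph{gate} with load $A$ and share $\beta<A$ has the following parts.
\begin{itemize}
\item A \emph{reservoir} cell, preceded by an empty source, initially holds $A$. It diverges into a \emph{buffer} cell, with turning ratio $\beta/A$, and an \emph{output} cell.
\item The buffer is initially at its jam volume. It merges with the \emph{signal} cells of the gate into a \emph{bottleneck} cell.
\end{itemize}
Traffic from the signal cells takes up room in the bottleneck. This keeps the buffer from emptying, which in turn blocks the reservoir.

For each vertex $v$ of $H$, a metered source with initial volume $2$ diverges in equal parts into two cells $g_v$ and $h_v$. There are three kinds of gates.
\begin{itemize}
\item The \emph{vertex gate} of $v$ has signal cell $h_v$, load $2$, and share $1$. Its output diverges in equal parts into three cells $(v,e)$, one for each edge $e$ containing $v$.
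\item The \emph{edge gate} of $e=\{v,v'\}$ has signal cells $(v,e)$ and $(v',e)$ and load $B$. Its output is a sink.
\item The \emph{budget gate} has one signal cell for each vertex $v$, carrying the traffic of $g_v$, and load $nB$. Its output is a sink.
\end{itemize}
We call the reservoirs of the edge and budget gates \emph{large}. Their total load is $5nB/2$.

In each setting we shall define numbers $u_v\in[0,1]$ that depend on the control. Let $S=\{v:u_v\ge1/4\}$, and let $F$ be the number of edges not covered by $S$. We shall verify the following properties, where $c_1$ is an absolute constant.
\begin{enumerate}
\item[(a)] If $H$ has a vertex cover of size at most $K$, then $J_\U\le c_1nB$. In all cases $\Jrel\le c_1nB$.
\item[(b)] Under every admissible control, the volume left in the large reservoirs at time $T$ is at least
\[
\frac{B}{46}\big(F+(|S|-K)^+\big)-\frac{\eta nB}{100}.
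\]
\end{enumerate}
These imply the result. Indeed, $H$ has a vertex cover of size at most $|S|+F$. If every vertex cover has size at least $K+\eta n$, then the quantity in (b) is at least $\eta nB/100$. Reservoirs receive no traffic, so $J_\U\ge T\eta nB/100$. Comparison with (a) gives NP-hardness with $c=\eta/(101c_1)$. Taking the complete graph on four vertices and $K=0$ gives an instance with $J_\U\ge cT\Jrel$.

\medskip\noindent
\emph{Setting (i).} Let $\delta=\eta/200$. Time is divided into phases of length $\Lambda$. In continuous time, $\Lambda$ is the least integer with $e^{-\Lambda}\le\delta$, and $\chi=1-e^{-\Lambda}$. In discrete time, $\Lambda=1$ and $\chi=1$. In both cases $1-\delta\le\chi\le1$.

All bottlenecks are sinks that are always closed and initially empty. Buffers and bottlenecks have jam volume $1$, except that those of the budget gate have jam volume $n$. Each $g_v$ feeds a cell $g_v'$ with jam volume $1/4$, and the $g'_v$ are the signal cells of the budget gate. The shares of the edge gates are $2(1-\delta)/3$, and the share of the budget gate is $(1-\delta)(n-K/4)$.

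Suppose that during a phase an unactuated cell $i$ is open and receives nothing, that the other inputs of its junction are closed, and that each cell it feeds is closed or has ample supply. Its cumulative outflow $G$ in the phase then obeys $\dot G=G_\infty-G$, where
\[
G_\infty=\min\Big\{x_i,\ \min_{j\text{ fed by }i}(x_j^{\rm jam}-x_j)/R_{ij}\Big\}
\]
is evaluated at the start of the phase. Hence the cell sends exactly $\chi G_\infty$ during the phase. The same holds, with $G_\infty=x_i$, for several open inputs of a merge whose total volume fits into the downstream cell. We open cells according to the following schedule, in which the stated volumes follow from this rule.
\begin{enumerate}
\item The metered sources. Each of $g_v$ and $h_v$ receives an amount $u_v\in[0,\chi]$, which equals $0$ for $\alpha\equiv0$ and $\chi$ for $\alpha\equiv1$.
\item The cells $g_v$ and $h_v$. They send $\chi\min\{u_v,1/4\}$ and $\chi u_v$, respectively.
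\item The buffers of the vertex gates. Each sends $\chi(1-\chi u_v)$.
\item The reservoirs of the vertex gates. Each output receives $\chi^2(1-\chi u_v)$.
\item These outputs. Each cell $(v,e)$ receives $\chi^3(1-\chi u_v)/3$.
\item The signal cells of the edge and budget gates. The bottlenecks receive
\[
V_e=\chi^4(2-\chi u_v-\chi u_{v'})/3,\qquad V_0=\chi^2\sum_v\min\{u_v,1/4\}.
\]
\item The buffers of these gates. They send $\chi(1-V_e)$ and $\chi(n-V_0)$, and this is the room left in them.
\item From then on, the large reservoirs and their output sinks.
\end{enumerate}

To prove (a), take $u_v=\chi$ on a vertex cover of size at most $K$ and $u_v=0$ elsewhere. Then $V_e\le\chi^4(2-\chi^2)/3\le1/3$ and $V_0\le K/4$. So the room in the buffer of each edge or budget gate is at least the share of that gate. In the relaxation the same is achieved for any $H$, by giving the signal cells zero outflow.

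Each large reservoir then discharges freely from time $7\Lambda$ on. Its traffic bound for the output contributes at most $(7\Lambda+2)A$ to the cost. All other traffic, including the shares, has volume at most $5n+3n+2n\le16n$, and contributes at most $nB$. This proves (a) with $c_1=1+5(7\Lambda+2)/2$.

To prove (b), note that a reservoir whose buffer has room $\theta$ retains at least $A(1-\theta/\beta)$. An edge not covered by $S$ has $V_e\ge\chi^4/2\ge0.49$. Its reservoir retains at least $B(1-0.51/0.66)\ge B/5$. For the budget gate, $\beta\le n$ and $\theta\le n-\chi^2|S|/4$. Its reservoir retains at least
\[
B(\beta-\theta)^+\ge B\big((|S|-K)^+/4-2\delta n\big).
\]
Since $2\delta=\eta/100$, property (b) follows.

\medskip\noindent
\emph{Setting (ii).} We replace the schedule by backward waves. Let $\varepsilon=\eta/(200nT)$. In a gate with \emph{delay} $t\ge1$, the bottleneck is the first cell of a chain $k_1,\dots,k_t,k_{t+1}$. The buffer and all cells of the chain have jam volume $1$. The buffer and $k_1,\dots,k_t$ are initially full and have capacity $1$. The cell $k_{t+1}$ is an initially empty sink with capacity $\varepsilon$.

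By induction on $s=0,\dots,t$, at time $s$ the cell $k_{t+1-s}$ is empty and the cells $k_1,\dots,k_{t-s}$ are full. So nothing enters $k_1$ before step $t$, at which its supply is $1$. Let $V$ be the total demand of the signal cells at that step. Then $k_1$ receives one unit, of which the buffer sends $1/(1+V)$. The buffer is full up to time $t$, so the reservoir sends nothing before step $t+1$. At that step it sends
\begin{equation}\label{eq:gate1}
\min\Big\{A,\ \frac{A}{\beta(1+V)}\Big\}.
\end{equation}
The chain has initial room $1$ and discharges at most $\varepsilon$ per step. Hence its total inflow at all steps other than $t$ is at most $\varepsilon T$. Since the buffer starts full, its total inflow is at most its total outflow. Thus, over the whole horizon, the reservoir sends at most
\begin{equation}\label{eq:gate2}
\frac A\beta\Big(\frac1{1+V}+\varepsilon T\Big).
\end{equation}

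The vertex gates and the budget gate have delay $1$, and the edge gates have delay $4$. The cells $g_v$ have capacity $1/4$ and are themselves the signal cells of the budget gate. All cells whose capacity has not been specified are always open. The shares of the edge gates are $2/3$, and the share of the budget gate is $1/(1+K/4)$.

Let $u_v\in[0,1]$ be the volume in each of $g_v$ and $h_v$ at time $1$. It can be chosen freely through the meter at step $0$. By \eqref{eq:gate1}, the output of the vertex gate is empty before time $3$ and holds $1/(1+u_v)$ at time $3$. Each cell $(v,e)$ holds one third of this at time $4$. Whatever the later controls, the values of $V$ at the edge and budget gates are therefore
\[
V_e=\frac13\Big(\frac1{1+u_v}+\frac1{1+u_{v'}}\Big),\qquad V_0=\sum_v\min\{u_v,1/4\}.
\]

To prove (a), take $u_v=1$ on a vertex cover of size at most $K$ and $u_v=0$ elsewhere. Then $V_e\le1/2$ and $V_0\le K/4$. In the relaxation, holding back the signal cells gives $V_e=V_0=0$ for any $H$. In either case \eqref{eq:gate1} shows that each large reservoir empties in a single step. Its traffic bound for the output has left the network by time $7$. All other traffic has volume at most $6n+9n+3\le16n$. So the constant $c_1$ of setting (i) works here as well.

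To prove (b), note that an edge not covered by $S$ has $V_e\ge8/15$. By \eqref{eq:gate2}, its reservoir retains at least $B/46-3\varepsilon TB/2$. Since $V_0\ge|S|/4$ and $n\ge4$, the budget reservoir retains at least
\[
nB\,\frac{(|S|-K)^+}{4+|S|}-n^2\varepsilon TB\ \ge\ \frac B2(|S|-K)^+-n^2\varepsilon TB.
\]
The error terms add up to at most $(9n/4+n^2)\varepsilon TB\le2n^2\varepsilon TB=\eta nB/100$. This proves (b).

In both settings the network is acyclic, has $O(n)$ cells, and has only ordinary, merge, and diverge junctions. The numerators and denominators of its data are polynomially bounded in $n$ and $T$. \hfill$\square$

\end{document}
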